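\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\cn}{cr}

\begin{document}

\title{Largest half-factorial sets in abelian $p$-groups\\ of rank at most $p+1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Narkiewicz asked for the maximal cardinality $\mu(G)$ of a half-factorial subset of a finite abelian group $G$. This constant governs the number of algebraic integers with few factorization lengths. We determine it for every $p$-group of rank at most $p+1$, and in particular for every $p$-group of rank three. If the rank is at least three and the exponent is $p^k>p$, then $\mu(G)=1+\sum_{j=0}^{k-1}|G[p^j]|/p^j$, except for an explicit list of groups of rank three, whose values we also find. For odd $p$ we show that this expression remains an upper bound in every larger rank, and that it is not attained once the rank is at least $p+3$.
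\end{abstract}

\section{Introduction}

An algebraic integer can factor into irreducibles in several ways, and the possible numbers of factors are decided by the ideal classes of its prime divisors. A subset of the class group $G$ is called half-factorial if every integer whose prime divisors lie in these classes has only one factorization length. The largest size $\mu(G)$ of such a subset measures how common this behaviour is. For fixed $t\ge1$, the number of non-associated integers of norm at most $x$ in absolute value with at most $t$ factorization lengths has order of magnitude
\[
x(\log x)^{-1+\mu(G)/|G|}(\log\log x)^{\psi},
\]
where $\psi$ depends only on $G$ and $t$ (see \cite{Sliwa} and \cite[Chapter 9]{GHK}). The determination of $\mu(G)$ was posed as a problem by Narkiewicz \cite{Nark}.

Exact values are known for few families of groups. For elementary $p$-groups, the work of Geroldinger and Kaczorowski \cite{GK} and of Plagne and Schmid \cite{PS1} gives $\mu(C_p^r)=1+rp/2$ for even $r$ and $\mu(C_p^r)=2+(r-1)p/2$ for odd $r$. Plagne and Schmid \cite{PS2} also found the order of magnitude for cyclic groups. Radziejewski and Schmid \cite{RS} solved the corresponding problem for weakly half-factorial sets and deduced $\mu(G)$ in some further special cases. Half-factorial generating sets were studied by Gao and Geroldinger \cite{GG}, and recently, for infinite groups, by Kim \cite{Kim}. Bounds for generating sets do not settle the problem, because a largest half-factorial set need not generate the group \cite{GG}. To our knowledge there has been no formula for $p$-groups of arbitrary exponent in any rank above two.

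In section 6 we solve the problem for all $p$-groups of rank at most $p+1$. For a group of exponent $p^k>p$ and rank between $4$ and $p+1$ the answer is
\[
\mu(G)=1+\sum_{j=0}^{k-1}\frac{|G[p^j]|}{p^j},
\qquad\text{where } G[d]=\{g\in G: dg=0\}.
\]
In rank three the same formula holds, except for $C_{p^2}^3$ and the groups $C_{p^k}\oplus C_{p^l}\oplus C_p$, where we compute the correction term. The extremal sets are constructed in section 3. The main work is the upper bound, which comes from completing minimal zero-sum sequences of suitable quotient groups. In section 4 we use this to bound the number of elements of one order, and in section 5 to show that a surplus of elements of small order forces a loss among those of larger order. Section 7 concerns ranks above $p+1$, where we obtain a bound but not the exact value.

Throughout, $p$ is a prime, all groups are written additively, and $C_n$ is the cyclic group of order $n$. Our arguments also cover the $p$-groups of rank at most two and the group $C_4^3$, for which we claim no novelty.

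\section{Preliminaries}

A \textit{sequence} over a subset $X$ of a finite abelian group $G$ is a finite multiset $B=g_1\cdots g_\ell$ of elements of $X$, written multiplicatively. Its \textit{sum} and its \textit{cross number} are
\[
\sigma(B)=\sum_{t=1}^{\ell}g_t,\qquad \cn(B)=\sum_{t=1}^{\ell}\frac1{\ord(g_t)}.
\]
The sequence is \textit{zero-sum} if $\sigma(B)=0$, and \textit{zero-sum free} if it has no nonempty zero-sum subsequence. An \textit{atom} is a minimal nonempty zero-sum sequence.

\begin{defn}
A set $X\subseteq G$ is \textit{half-factorial} if any two partitions of a zero-sum sequence over $X$ into atoms have the same number of parts. The largest cardinality of a half-factorial subset of $G$ is denoted by $\mu(G)$.
\end{defn}

We will always work with the criterion of Skula, \'Sliwa and Zaks \cite{Skula,Sliwa,Zaks}.

\begin{thm}
A set $X$ is half-factorial if and only if every atom over $X$ has cross number $1$.
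\end{thm}

In particular every zero-sum sequence over a half-factorial set $X$ has an integer cross number. So $g\mapsto1/\ord(g)$ extends from $X$ to a homomorphism $\langle X\rangle\to\mathbb Q/\mathbb Z$, and then, since $\mathbb Q/\mathbb Z$ is divisible, to a homomorphism
\[
\chi:G\to\mathbb Q/\mathbb Z.
\]
Whenever a half-factorial set is given, we fix such a $\chi$.

\begin{rem}\label{rem:atom}
Let $YB$ be a nonempty zero-sum sequence in which $B$ is zero-sum free. If every zero-sum subsequence contains all or none of the terms of $Y$, then $YB$ is an atom. Indeed, either the subsequence or its complement lies in $B$, and is therefore empty.
\end{rem}

We recall three classical results, due to Olson \cite{Olson}, Kneser \cite{Kneser}, and de Bruijn and Erd\H{o}s \cite{dBE}, respectively.

\begin{thm}\label{thm:olson}
Let $G=\bigoplus_i C_{n_i}$ be a $p$-group and let $g_1\cdots g_\ell$ be zero-sum free, with $g_t\in p^{d_t}G$. Then $\sum_t p^{d_t}\le\sum_i(n_i-1)$.
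\end{thm}

\begin{thm}\label{thm:kneser}
Let $A_1,\dots,A_\ell$ be nonempty subsets of a finite abelian group and let $P$ be the stabilizer of $A_1+\dots+A_\ell$. Then
\[
|A_1+\dots+A_\ell|\ge\sum_t|A_t+P|-(\ell-1)|P|.
\]
\end{thm}

\begin{thm}\label{thm:dbe}
If $s$ points of an affine plane are not all collinear, then at least $s$ lines contain two or more of them.
\end{thm}

From now on
\[
G=C_{p^{k_1}}\oplus\dots\oplus C_{p^{k_r}},\qquad k=k_1\ge\dots\ge k_r\ge1.
\]
For $1\le j\le k$ we put
\[
m_j=\frac{|G[p^{j-1}]|}{p^{j-1}}=\prod_{i=2}^r p^{\min(k_i,\,j-1)},
\qquad\text{and}\qquad M(G)=1+\sum_{j=1}^k m_j.
\]
Note that $m_1=1$. The set of elements of order $p^j$ in $X\subseteq G$ is denoted by $X_j$.

\section{Constructing large half-factorial sets}

Fix a basis $z,b_2,\dots,b_r$ of $G$ with orders $p^{k_1},\dots,p^{k_r}$, and let $z_j=p^{k-j}z$ for $0\le j\le k$. Our first lemma is a version of the known observation that a set is half-factorial if its atoms have integer cross numbers and are too short to reach cross number $2$ (compare \cite{GG,RS}).

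\begin{lem}\label{lem:cosets}
Let $s_2,\dots,s_r\ge0$ be integers with $\sum_i p^{-s_i}\le1$. Then the elements
\[
z_j+h_2+\dots+h_r\qquad\bigl(0\le j\le k,\ \ h_i\in\langle b_i\rangle,\ \ \ord(h_i)\le\max(1,p^{j-s_i})\bigr)
\]
form a half-factorial set.
\end{lem}

\begin{proof}
The displayed element has order $p^j$. Projecting to $\langle z\rangle$, we see that every zero-sum sequence over this set has an integer cross number.

Let $A$ be an atom and let $p^j$ be the largest order of a term of $A$. We may suppose $j\ge1$. Put $n_i=\max(1,p^{j-s_i})$. We can regard $A$ as a sequence over $G'=\langle z_j\rangle\oplus\bigoplus_{i\ge2}C_{n_i}$, and then a term of order $p^{j-d}$ lies in $p^dG'$. After deleting one term of order $p^j$, Theorem \ref{thm:olson} gives
\[
p^j\cn(A)-1\le p^j-1+\sum_{i\ge2}(n_i-1)<2p^j-1.
\]
Hence $\cn(A)=1$.
\end{proof}

\begin{prop}\label{prop:lower}
The following lower bounds hold.

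a) If $r\le p+1$, then $\mu(G)\ge M(G)$.

b) If $r=3$, $k_3=1$ and $k_1>k_2$, then $\mu(G)\ge M(G)+p-1$.

c) If $r=3$, $k_3=1$ and $k_1=k_2\ge2$, then $\mu(G)\ge M(G)+p^{k-1}+p-1$.

d) $\mu(C_4^3)\ge10$.
\end{prop}

\begin{proof}
For a) take all $s_i=1$ in Lemma \ref{lem:cosets}.

In case b) put $d=k_2$, $b=b_2$ and
\[
E=\bigcup_{d<j\le k}\bigl(z_j+\langle b_2,b_3\rangle\bigr).
\]
In case c) put $d=k-1$, $b=pb_2$ and
\[
E=\bigl(z+\langle b,b_3\rangle\bigr)\cup\bigl(z+b_2+\langle b\rangle\bigr).
\]
Let $K=\langle z_d,b\rangle\cong C_{p^d}^2$. Lemma \ref{lem:cosets} with $s_2=0$ gives a half-factorial set $L\subseteq K$ of size $1+p+\dots+p^d$ which contains $z_d+\langle b\rangle$.

Passing to $G/K$ divides the order of each element of $E$ by $p^d$, and the image of $E$ is half-factorial. In case b) this is Lemma \ref{lem:cosets} for the rank two group $G/K$. In case c) the image consists of a line $\bar z+\langle\bar b_3\rangle$ in $C_p^3$, to which the lemma applies, and one element outside its span.

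Now let $A$ be an atom over $L\cup E$. Partition its terms from $E$ into blocks whose images in $G/K$ are atoms. Each block has cross number $p^{-d}$, so the $\langle z\rangle$-component of its sum is $z_d$. The sum therefore lies in $z_d+\langle b\rangle$ and has order $p^d$. Replacing each block by its sum turns $A$ into an atom over $L$ with the same cross number. Thus $L\cup E$ is half-factorial. It has the stated size, since $m_j=p^j$ for $2\le j\le k_2$ and $m_j=p^{k_2+1}$ for $j>k_2$.

For d) let $e_1,e_2,e_3$ be a basis, with indices taken modulo $3$, and take the ten elements $0$, $2e_i$, $e_i$ and $g_i=2e_{i+1}-e_i$. A zero-sum sequence has an even number of terms from each set $\{e_i,g_i\}$, and two such terms add up to $2e_i$ or $2e_{i+1}$. Merging them in pairs turns an atom into an atom over the half-factorial set $\{0,2e_1,2e_2,2e_3\}$, without changing its cross number.
\end{proof}

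\section{Half-factorial sets with elements of one order}

In this section $S\subseteq G$ is a nonempty half-factorial set whose elements all have order $n=p^j$, where $j\ge1$. We write
\[
q=n/p,\qquad m=m_j,\qquad C=G[q]\cap\ker\chi.
\]
For $s\in S$ we have $ps\in G[q]$ and $\chi(ps)=1/q$, so $|C|=m$. A \textit{class} of $S$ is a nonempty intersection of $S$ with a coset of $G[q]$. Every class lies in a coset of $C$, and so it has at most $m$ elements.

We call $u_1,\dots,u_b\in S$ \textit{independent} if they generate a group isomorphic to $C_n^b$, or equivalently if $qu_1,\dots,qu_b$ are linearly independent over $\mathbb F_p$. Since $\chi(qs)=1/p$ for all $s\in S$, two elements are independent exactly when they belong to different classes. A maximal independent family $e_1,\dots,e_a$ is a \textit{frame}, and $a=\dim_{\mathbb F_p}q\langle S\rangle$ is the \textit{width} of $S$.

The span $K$ of a frame is an injective $\mathbb Z/n\mathbb Z$-module, so $\langle S\rangle=K\oplus H$ for some $H$. We have $qH=0$, because $q\langle S\rangle=qK$. Replacing each $h\in H$ by $h-(n\chi(h))e_1$, where $n\chi(h)$ is read in $\mathbb Z/n\mathbb Z$, we may assume $\chi(H)=0$. Every $s\in S$ can then be written as
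\[
s=\sum_{i=1}^a x_i(s)e_i+y(s),\qquad x_i(s)\in\mathbb Z/n\mathbb Z,\quad y(s)\in H,\quad\sum_{i=1}^a x_i(s)=1.
\]
In particular some coordinate $x_i(s)$ is a unit. For $y\in H$ we put $S(y)=S\cap(K+y)$. If $a=2$, an element of $S(y)$ is determined by its first coordinate.

\begin{lem}\label{lem:complete}
Let $u_1,\dots,u_b\in S$ be independent, and let $Y$ be a sequence of length $\ell$ over $S$ whose image in $G/\langle u_1,\dots,u_b\rangle$ is an atom. Then
\[
\sigma(Y)=-\sum_i\alpha_iu_i\qquad\text{for integers }\alpha_i\ge0\text{ with }\sum_i\alpha_i=n-\ell.
\]
In particular $\ell\le n$, and no coefficient of $\sigma(Y)$ with respect to the $u_i$ is congruent to one of $1,\dots,\ell-1$ modulo $n$.
\end{lem}

\begin{proof}
Write $\sigma(Y)=-\sum\alpha_iu_i$ with $0\le\alpha_i<n$. By Remark \ref{rem:atom} the sequence $Y\prod u_i^{\alpha_i}$ is an atom, so its length is $n$.
\end{proof}

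Part b) of the next lemma, and the count derived from it, adapt the standard argument for elementary groups (see \cite{GK,PS1}).

\begin{lem}\label{lem:fibres}
For every frame and every $1\le i\le a$ the following hold.

a) If $y_1\cdots y_\ell$ is an atom over $H$ and every $S(y_t)$ is nonempty, then $\sum_t|x_i(S(y_t))|\le n$. In particular $|x_i(S(y))|\le n/\ord(y)$ for all $y\in H$.

b) For every unit $c$, at most one element $s\in S(y)$ has $x_i(s)=c$.

c) $|S(0)|\le an/2$, and $|S(y)|\le aq$ for $y\ne0$.
\end{lem}

\begin{proof}
a) By Lemma \ref{lem:complete}, the nonempty sumset $Z=\sum_t x_i(S(y_t))$ misses the residues $1,\dots,\ell-1$. Let $P$ be its stabilizer. These consecutive residues do not meet all the cosets of $P$, so they lie in distinct cosets. Hence $|Z|\le n-(\ell-1)|P|$, and Theorem \ref{thm:kneser} gives the inequality. For the last claim take the atom $y^{\ord(y)}$.

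b) Two such elements $g,g'$ have the same image modulo the other elements of the frame, and this image has order $n$. Lemma \ref{lem:complete} applied to $Y=g^{n-1}g'$ gives $\sigma(Y)=0$, so $g=g'$.

c) By b), at most $n-q$ elements of $S(0)$ have a unit in position $i$. At most $q$ have their only unit there, since this forces $x_i\equiv1\pmod p$. Summing both counts over $i$ counts every element at least twice, so $2|S(0)|\le an$. For $y\ne0$, parts a) and b) show that at most $q$ elements of $S(y)$ have a unit in a given position.
\end{proof}

In the next two proofs we map $S$ to an affine plane over $\mathbb F_p$. The \textit{weight} of a subset of the plane is the number of elements of $S$ mapped into it. A point is \textit{occupied} if it has positive weight, and a line is \textit{spanned} if it contains at least two occupied points.

\begin{lem}\label{lem:three}
If $a=3$ and $H=0$, then $|S|\le(p+1)q$. The inequality is strict if $p$ is odd and $n=p^2$.
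\end{lem}

\begin{proof}
Map $S$ by $s\mapsto qs$ to the plane $\{v\in q\langle S\rangle:\chi(v)=1/p\}$. The occupied points are not collinear. Given a spanned line $L$, choose a frame with $qe_1,qe_2\in L$. The other lines parallel to $L$ are given by $x_3\equiv c\pmod p$ with $c\not\equiv0$, so they have weight at most $q$ by Lemma \ref{lem:fibres} b). Every point lies off some spanned line, so every point has weight at most $q$.

Suppose $|S|\ge(p+1)q$. Then each of the $p+1$ directions contains a line of weight greater than $q$. This line is spanned, and by the previous paragraph no other line of its direction is spanned. So there are exactly $p+1$ spanned lines, and by Theorem \ref{thm:dbe} at most $p+1$ occupied points. It follows that $|S|=(p+1)q$, with $p+1$ occupied points, each of weight $q$.

It remains to exclude this when $p$ is odd and $q=p$. Since $\binom{p+1}2>p+1$, some line $L$ contains three distinct points $pu,pu',pu''$ with $u,u',u''\in S$. Take $g\in S$ with $pg\notin L$ and use the frame $u,u',g$. The class of $g$ has $p$ elements, so by Lemma \ref{lem:fibres} b) it contains an element $h$ with $x_3(h)=1+p$. Let $Y=g^{n-p-1}h$. Then $\sigma(Y)=h-g-pg$ is annihilated by $p$ and has third coordinate $0$, so it lies in the subgroup generated by $L$.

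Let $v,v'$ be any two of $u,u',u''$. The group $\langle v,v'\rangle$ contains $L$, and $g$ has order $n$ modulo this group. So the image of $Y$ in $G/\langle v,v'\rangle$ is an atom. In Lemma \ref{lem:complete} the two coefficients $\alpha_i$ are divisible by $p$ and add up to $p$, whence $\sigma(Y)\in\{-pv,-pv'\}$. This cannot hold for all three pairs.
\end{proof}

\begin{lem}\label{lem:two}
If $a=2$ and $|H|\le p$, then $|S|\le(p+1)q$.
\end{lem}

\begin{proof}
We have $|S(0)|\le n$, and $|S(y)|\le q$ for $y\ne0$ by Lemma \ref{lem:fibres} a). So we may suppose that $|H|=p$ and that $p$ is odd.

The group $P=p\langle S\rangle\cap\ker\chi$ has order $q$, and it is generated by $p(e_1-e_2)$ for every frame $e_1,e_2$. Map $S$ to the affine plane $\{g\in\langle S\rangle:\chi(g)=1/n\}/P$. Every point has weight at most $q$. We call the lines on which $g\mapsto qg$ is constant \textit{vertical}.

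If $L$ is a spanned line which is not vertical, then elements of $S$ above two different points of $L$ form a frame. Its span $K$ contains $P$ and depends only on $L$. For this frame $S(0)$ is the part of $S$ above $L$, and the other sets $S(y)$ are the parts above the other lines parallel to $L$. These lines therefore have weight at most $q$.

Suppose $|S|>(p+1)q$ and fix a non-vertical direction. It contains a line $L$ of weight greater than $q$. Then $L$ is spanned, and the other lines parallel to it have weight at most $q$ and are not spanned. Hence the weight of $L$ exceeds $2q$, and there are $u,u',u''\in S$ above three different points of $L$. Using the frame $u,u'$, each $S(y)$ with $y\ne0$ lies in a single coset of $P$. We claim that
\begin{equation}\label{eq:half}
|S(y)|+|S(2y)|\le q\qquad(y\ne0).
\end{equation}

Otherwise $S(y)+S(2y)$ is a full coset of $P$, by the pigeonhole principle. Consider the sequences with $p-2$ terms from $S(y)$ and one term from $S(2y)$. Their images in $G/K$ are atoms, and their sums fill a coset $Z\subseteq K$ of $P$ on which $\chi=(p-1)/n$. If $v,v'$ are two of $u,u',u''$, then $Z$ contains $iv+(p-1-i)v'$ for some $0\le i\le p-1$. By Lemma \ref{lem:complete}, $i$ is $0$ or $p-1$. Thus $Z$ contains at least two of the elements $(p-1)u$, $(p-1)u'$, $(p-1)u''$. They lie in different cosets of $P$, and this contradiction proves \eqref{eq:half}.

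Summing \eqref{eq:half} over $y\ne0$ shows that the complement of $L$ has weight at most $(p-1)q/2$. Apply this to two non-vertical directions. The two lines meet in one point, so $|S|\le(p-1)q+q$, a contradiction.
\end{proof}

We can now show that, outside a few small cases, a set with several classes is noticeably smaller than a full coset of $C$.

\begin{prop}\label{prop:gap}
Suppose that either $p$ is odd, $r\ge4$ and $j\ge2$, or that $r=3$, $k_3\ge2$ and $j\ge3$. If $S$ has more than one class, then $|S|\le\frac{22}{27}m$. In particular $|S|\le m$ whatever the number of classes.
\end{prop}

\begin{proof}
We have $a\ge2$, and so $k_2\ge j$. Put $h=|H|$. The formula for $m_j$ and the inclusion $pK\oplus H\subseteq G[q]$ give
\begin{equation}\label{eq:m}
m\ge p^2q\qquad\text{and}\qquad m\ge q^{a-1}h.
\end{equation}
If Lemma \ref{lem:three} or Lemma \ref{lem:two} applies, then $|S|\le(p+1)q\le\frac34m$. Five cases remain. In all but the third one $p$ is odd, either by assumption or because $r\ge4$.

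\smallskip
Case (I): $a=2$, and $H$ is elementary with $h\ge p^2$. For linearly independent $y,y'\in H$ we claim that
\[
|S(y)|+|S(y')|+|S(y+y')|\le2q.
\]
Each summand is at most $q$, so we may suppose that none is zero. Lemma \ref{lem:fibres} a) for the atom $y^{p-1}(y')^{p-1}(y+y')$ gives
\[
(p-1)\bigl(|S(y)|+|S(y')|\bigr)+|S(y+y')|\le pq,
\]
and adding $(p-2)|S(y+y')|\le(p-2)q$ proves the claim. Averaging over all such pairs we get $\sum_{y\ne0}|S(y)|\le\frac23(h-1)q$. If $|S(0)|\le(p+1)q/2$, this yields
\begin{equation}\label{eq:elem}
|S|\le\tfrac12(p+1)q+\tfrac23(h-1)q.
\end{equation}

Suppose instead that $|S(0)|>(p+1)q/2$, and let $w\in K$ with $\chi(w)=2/n$. The sets $S(0)$ and $w-S(0)$ lie in the $n$-element set $\{u\in K:\chi(u)=1/n\}$, so they share more than $q$ elements. At most $q$ of these satisfy $2qu=qw$. Hence $w$ is the sum of two independent elements of $S(0)$. By Lemma \ref{lem:complete} with $\ell=2$, the sets $S(y)$ and $S(-y)$ are then never both nonempty for $y\ne0$. So $|S|\le pq+\frac12(h-1)q$, and \eqref{eq:elem} holds again because $h-1\ge3(p-1)$.

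From \eqref{eq:m} and \eqref{eq:elem} we obtain
\[
\frac{|S|}m\le\frac23+\frac{3p-1}{6h}\le\frac23+\frac{3p-1}{6p^2}\le\frac{22}{27}.
\]

Case (II): $a=2$, $H$ is not elementary, and $p$ is odd. Here $h\ge p^2$ and $h_1=|H[p]|\le h/p$. Lemma \ref{lem:fibres} a) gives
\[
|S|\le pq+(h_1-1)q+(h-h_1)\frac qp\le\frac{3p-2}{p^2}\,qh\le\frac79m.
\]

Case (III): $a=2$, $H$ is not elementary, and $p=2$. Then $r=3$, so $H$ is cyclic of order $2^c$ with $c\ge2$. Lemma \ref{lem:fibres} a) gives $|S|\le(c+2)q$, which is at most $\frac58m$ if $c\ge3$.

Let $c=2$. There are a generator $y$ of $H$ and an element $g\in S(y)$. Each $u\in S(0)$ is in the class of one of $e_1,e_2$, and we denote the other one by $u^*$. The elements $u+2u^*$ are pairwise distinct. By Lemma \ref{lem:complete} with $\ell=3$, none of them equals $2g+s$ with $s\in S(2y)$. All these elements lie in the $n$-element set $\{w\in K:\chi(w)=3/n\}$, so $|S(0)|+|S(2y)|\le n$. As $|S(\pm y)|\le n/4$, we get $|S|\le3q\le\frac34m$.

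\smallskip
Case (IV): $a=3$ and $h>1$. We first show that $|S(y)|\le3q-4$ for $y\ne0$. Let $\nu_i$ be the number of elements of $S(y)$ with a unit in position $i$. By Lemma \ref{lem:fibres}, the coordinate $x_i$ takes exactly $\nu_i$ unit values on $S(y)$, and at most $q-\nu_i$ other values. If some $\nu_i=q$, then $|S(y)|=q\le3q-4$. Otherwise $|S(y)|\le\sum\nu_i\le3q-3$. In case of equality every $\nu_i$ is $q-1$, every element has exactly one unit coordinate, and every coordinate takes at most one non-unit value. The $q-1\ge2$ elements with a unit in position $1$ would then agree in $x_2$ and $x_3$, hence also in $x_1$, which is impossible.

Lemma \ref{lem:three} applies to $S(0)$, so
\[
|S|\le(p+1)q+(h-1)(3q-4)=(p-2)q+4+h(3q-4).
\]
Using \eqref{eq:m} and $q\ge p\ge3$ we get
\[
\frac{|S|}m\le\frac{p-2}{p^2}+\frac4{p^2q}+\frac{3q-4}{q^2}\le\frac{4p^2-6p+4}{p^3}\le\frac{22}{27}.
\]

Case (V): $a\ge4$. Lemma \ref{lem:fibres} c) gives $|S|\le anh/2$. By \eqref{eq:m} we have $|S|/m\le a/(2p^{a-3})\le\frac23$.
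\end{proof}

\section{Elements of different orders}

Let $X\subseteq G$ be half-factorial. In both lemmas below, $n$, $q$ and $C$ have the meaning given to them in section 4 for $S=X_j$.

\begin{lem}\label{lem:strong}
Let $1\le i<j\le k$. If $X_i$ has more than one class and more than $p^i$ elements, then every class of $X_j$ has at most $m_j/p$ elements.
\end{lem}

\begin{proof}
Put $N=p^i$ and $d=n/N$, and take independent $u,u'\in X_i$. Their span has only $N$ elements with $\chi=1/N$, so some $v\in X_i$ lies outside it. The sequence $B=u^{N-1}(u')^{N-1}v$ is zero-sum free and $\cn(B)=2-1/N$.

Let $T\subseteq g+C$ be a class of $X_j$, and let $Z$ be the sum of $d$ copies of $T$. Since $p$ divides $d$, the set $Z$ lies in
\[
dg+C=\{w\in G[q]:\chi(w)=1/N\}.
\]
This coset contains $-\sigma(B)$. Suppose that $-\sigma(B)=\sigma(Y)$ for a sequence $Y$ of length $d$ over $T$. A zero-sum subsequence of $YB$ has an integer cross number, so it contains either $0$ or $d$ terms of $Y$. By Remark \ref{rem:atom}, $YB$ would be an atom of cross number $2$.

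So $Z$ is not the whole coset, and its stabilizer $P$ is a subgroup of $C$ whose index $\kappa$ is divisible by $p$. Let $t=|T+P|/|P|$. Theorem \ref{thm:kneser} gives $d(t-1)+1\le\kappa-1$. Hence $t-1<\kappa/p$, so $t\le\kappa/p$ and $|T|\le|C|/p$.
\end{proof}

\begin{lem}\label{lem:weak}
Suppose that $r\ge4$ and $j=2\le k$, or that $r=3$, $k_3\ge2$ and $j=3\le k$. If $|X_1|\ge2$, then every class of $X_j$ has at most $\frac34m_j$ elements.
\end{lem}

\begin{proof}
Take distinct $f,f'\in X_1$. They are independent, and $F=\langle f,f'\rangle$ meets $C$ in the group $\langle f-f'\rangle$ of order $p$. In the two cases $C$ is isomorphic to $C_p^{r-1}$ and to $C_{p^2}^2$, so $C/(C\cap F)$ is isomorphic to $C_p^{r-2}$ and to $C_{p^2}\oplus C_p$.

Let $T$ be a class of $X_j$ and let $Z$ be the coset of $C$ containing it. The element $f_0=qg$ is the same for all $g\in Z$. If $f_0\notin F$, put $u=v=0$. If $f_0\in F$, choose $u\in C$ of order $q$ modulo $F$, and $v\in C$ outside $F+\langle u\rangle$. In either case let
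\[
w=f+f'-2f_0+u-v\in C.
\]

Suppose that $g,g+u,g+v,g+w$ all lie in $T$ for some $g\in Z$, and consider
\[
B=f^{p-1}(f')^{p-1}g^{q-1}(g+u)^{q-1}(g+v).
\]
In a nonempty zero-sum subsequence of $B$, the number of terms of order $n$ is positive and divisible by $q$, so it equals $q$. This gives $f_0+\alpha u+\beta v\in F$ with $0\le\alpha<q$, $\beta\in\{0,1\}$ and $(\alpha,\beta)\ne(0,0)$, contrary to the choice of $u$ and $v$. Thus $B$ is zero-sum free. But $\cn(B)=2-1/n$ and $\sigma(B)=-(g+w)$, so adjoining the term $g+w$ gives an atom of cross number $2$.

Therefore $Z$ is covered by the translates of $Z\setminus T$ by $0,-u,-v,-w$, and $|Z\setminus T|\ge m_j/4$.
\end{proof}

\section{Groups of rank at most $p+1$}

If $r\le2$, then $\mu(G)=\sum_{j=0}^k|G[p^j]|/p^j$. Indeed, $X_j$ lies in one fibre of $\chi$ on $G[p^j]$, and Lemma \ref{lem:cosets} with $s_2=0$ attains the resulting bound. The elementary groups were recalled in the introduction. So we assume $r\ge3$ and $k\ge2$.

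\begin{prop}\label{prop:upper}
If $p$ is odd, $r\ge4$ and $k\ge2$, then $\mu(G)\le M(G)$.
\end{prop}

\begin{proof}
Let $X$ be half-factorial. By Proposition \ref{prop:gap} we have $|X_j|\le m_j$ for $j\ge2$, which suffices if $|X_1|\le1$.

Let $|X_1|\ge2$. Then $|X_2|\le\frac{22}{27}m_2$, by Lemma \ref{lem:weak} if $X_2$ has one class and by Proposition \ref{prop:gap} if it has more. For $S=X_1$ we have $H=0$, so $|X_1|\le rp/2$ by Lemma \ref{lem:fibres} c). Since $m_2=p^{r-1}$, it is enough to observe that
\begin{equation}\label{eq:num}
\frac{rp}2\le1+\frac5{27}\,p^{r-1}.
\end{equation}
For $r=4$ this is an equality at $p=3$, and the right side grows faster in $p$. For $r\ge5$ it is strict, because $\frac5{27}p^{r-2}\ge5\cdot3^{r-5}>r/2$.
\end{proof}

We now have everything needed for the main result.

\begin{thm}\label{thm:main}
Let $G=C_{p^{k_1}}\oplus\dots\oplus C_{p^{k_r}}$ with $k=k_1\ge\dots\ge k_r\ge1$, where $k\ge2$ and $3\le r\le p+1$. Then
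\[
\mu(G)=1+\sum_{j=0}^{k-1}\frac{|G[p^j]|}{p^j}+
\begin{cases}
p-1&\text{if }r=3,\ k_3=1\text{ and }k_1>k_2,\\
p^{k-1}+p-1&\text{if }r=3,\ k_3=1\text{ and }k_1=k_2,\\
2p-1&\text{if }G=C_{p^2}^3\text{ and }p\text{ is odd},\\
4&\text{if }G=C_4^3,\\
0&\text{otherwise.}
\end{cases}
\]
\end{thm}

\begin{proof}
The lower bounds are given by Proposition \ref{prop:lower}. For $C_{p^2}^3$ with $p$ odd, apply part c) to the subgroup $C_{p^2}^2\oplus C_p$, which has the same value of $M$.

If $r\ge4$, then $p$ is odd and the upper bound is Proposition \ref{prop:upper}. So let $r=3$, and let $X$ be half-factorial. For $S=X_j$, width $3$ forces $H=0$. Width $2$ forces $H$ to be cyclic of order at most $\min(p^{k_3},p^{j-1})$. Lemmas \ref{lem:three} and \ref{lem:two}, together with the bound $m_j$ for a single class, therefore give
\begin{equation}\label{eq:low}
|X_j|\le p^j+p^{j-1}\qquad\text{if }j\le2,\text{ or if }k_3=1\text{ and }j\le k_2.
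\end{equation}
For these $j$ we have $m_j\le p^j$. So if $|X_j|>p^j$, then $X_j$ has more than one class, and Lemma \ref{lem:strong} applies to all larger orders.

\smallskip
Case (I): $k_3=1$. For $j>k_2$ the set $X_j$ has at most one class, so $|X_j|\le m_j=p^{k_2+1}$. If $|X_j|\le p^j$ for all $1\le j\le k_2$, then
\[
|X|\le1+\sum_{j=1}^{k_2}p^j+\sum_{j=k_2+1}^{k}m_j=M(G)+p-1.
\]
Otherwise let $i\le k_2$ be the least index with $|X_i|>p^i$. For $i<j\le k_2$ the set $X_j$ has width at most $2$, hence at most $p$ classes, and Lemma \ref{lem:strong} gives $|X_j|\le m_j=p^j$. So only $X_i$ exceeds its term in the sum above, and by \eqref{eq:low} the excess is at most $p^{k_2-1}$. This is the required bound if $k_1=k_2$. If $k_1>k_2$, the same lemma gives $|X_k|\le m_k/p\le m_k-p^{k_2}$, which cancels the excess.

\smallskip
Case (II): $G=C_{p^2}^3$. By \eqref{eq:low},
\[
|X|\le1+(p+1)+(p^2+p)=M(G)+2p,
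\]
which is the claim for $p=2$. Let $p$ be odd and suppose that equality holds. Then $|X_1|=p+1$, so by Lemma \ref{lem:strong} the classes of $X_2$ have at most $p$ elements. As $|X_2|=p^2+p$, there are more than $p$ classes, and $X_2$ has width $3$. This contradicts the strict inequality in Lemma \ref{lem:three}.

\smallskip
Case (III): $k_3\ge2$ and $k\ge3$. Proposition \ref{prop:gap} gives $|X_j|\le m_j$ for $j\ge3$. We are done if $|X_1|\le1$ and $|X_2|\le p^2=m_2$. Otherwise Lemma \ref{lem:weak} or Lemma \ref{lem:strong} bounds every class of $X_3$ by $\frac34m_3$. Together with Proposition \ref{prop:gap} this gives $|X_3|\le\frac{22}{27}m_3$, where $m_3=p^4$.

For odd $p$ we obtain $m_3-|X_3|\ge\frac5{27}p^4\ge2p$. For $p=2$, only the first paragraph and Case (III) of the proof of Proposition \ref{prop:gap} occur, and they give the constant $\frac34$. So $m_3-|X_3|\ge4=2p$ in this case too. By \eqref{eq:low} we have $|X_1|+|X_2|\le m_1+m_2+2p$, and hence $|X|\le M(G)$.
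\end{proof}

For example, if $4\le r\le p+1$ and $k\ge2$, or if $r=3$ and $k\ge3$, then
\[
\mu(C_{p^k}^r)=1+\frac{p^{k(r-1)}-1}{p^{r-1}-1}.
\]

\section{Groups of larger rank}

Some restriction on the rank in Theorem \ref{thm:main} is necessary. For $p=2$ the formula already fails in rank $p+2=4$. The group $C_4^2$ has a half-factorial set with seven elements, and placing a copy in each of two direct summands gives $\mu(C_4^4)\ge13>10=M(C_4^4)$. For odd $p$, Proposition \ref{prop:upper} shows that $M(G)$ is an upper bound in every rank $r\ge4$, but the range in which it is attained can grow by at most one.

\begin{thm}
If $p$ is odd, $k\ge2$ and $r\ge p+3$, then $\mu(G)<M(G)$.
\end{thm}

\begin{proof}
Suppose that $X$ is half-factorial with $|X|=M(G)$. Inequality \eqref{eq:num} is now strict, so the proof of Proposition \ref{prop:upper} shows that $|X_1|\le1$ and $|X_2|=m_2$. By Proposition \ref{prop:gap}, $X_2$ is a full coset $g+C$ with $C\cong C_p^{r-1}$. Let $c_1,\dots,c_{r-1}$ be a basis of $C$. Since $\chi$ is injective on $\langle g\rangle$, we have $\langle g\rangle\cap C=0$. So the sequence
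\[
g^{p^2-1}\prod_{i=1}^{r-1}(g+c_i)^{p-1}
\]
is zero-sum free, and its length is at least $p^2-1+(p+2)(p-1)\ge2p^2-1$. Take a subsequence $B$ of length $2p^2-1$. Then $-\sigma(B)\in g+C$, and adjoining this element to $B$ gives an atom over $X$ of cross number $2$, a contradiction.
\end{proof}

We leave open the exact value of $\mu(G)$ for non-elementary $p$-groups of rank at least $p+2$.

\end{document}
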